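\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calM}{\mathcal{M}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\diag}{diag}

\title{Nearly Tight Query Bounds for Sparsity Matroids\\ in Graphs of Arbitrary Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $0\le \ell<2k$. An edge set is independent in the $(k,\ell)$-sparsity matroid of a graph if each of its non-empty subsets $F$ has at most $k|V(F)|-\ell$ edges. An $n$-vertex graph is $(k,\ell)$-full if this matroid has rank $kn-\ell$.
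We show that, for any simple graph, the rank can be estimated within $\delta kn$ by $(1/\delta)^{O(1/\sqrt\delta)}$ incidence-list queries. This bound does not depend on $n$, $k$, $\ell$ or the degrees.
We also show that $2^{\Omega(1/\sqrt\delta)}$ queries are necessary for every $k\ge2$ and every $\ell$.

For fixed $k$, $\ell$ and degree bound $d$, it follows that testing $(k,\ell)$-fullness has query complexity $\exp(\widetilde\Theta(\epsilon^{-1/2}))$ when $k\ge2$ and $d>2k$. In all other cases the complexity is polynomial in $1/\epsilon$.
The tester of Ito, Tanigawa and Yoshida makes $\exp(O(\epsilon^{-2}))$ queries, or $\exp(O(\epsilon^{-1}))$ when combined with a recent matching algorithm.
\end{abstract}

\section{Introduction}\label{sec:intro}
A property tester reads a small part of its input and decides whether the input has a given property or is far from having it. Once a property is known to be testable with a number of queries independent of the input size, the next question is how this number depends on the accuracy. We study this question for the sparsity properties that describe tree packings and generic rigidity.

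Throughout, $k\ge1$ and $0\le\ell<2k$ are integers, and $G=(V,E)$ is a loopless graph on $n$ vertices. A set $F\subseteq E$ is \emph{$(k,\ell)$-sparse} if $|F'|\le k|V(F')|-\ell$ for all non-empty $F'\subseteq F$, where $V(F')$ is the set of ends of edges in $F'$. The sparse sets are the independent sets of a matroid $\calM_{k,\ell}(G)$, whose rank we denote by $\rho_{k,\ell}(G)$. The graph is \emph{$(k,\ell)$-full} if $\rho_{k,\ell}(G)=kn-\ell$.

An algorithm accesses $G$ by asking for the $i$-th neighbor of a vertex. In the \emph{bounded-degree model}~\cite{GR02} all degrees are at most $d$, and $G$ is \emph{$\epsilon$-far} from a property if attaining it takes at least $\epsilon dn/2$ edge modifications. A \emph{tester} accepts graphs with the property and rejects $\epsilon$-far graphs, each with probability at least $2/3$.

Ito, Tanigawa and Yoshida~\cite{ITY} gave a tester for $(k,\ell)$-fullness with query complexity
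\[
(k+d)^{O(1/\epsilon'^2)}(1/\epsilon')^{O(1/\epsilon')},\qquad \epsilon'=\frac{\epsilon}{k+d\ell},
\]
by estimating the rank. We lower the exponent from a square to a square root, up to a logarithm, and we remove the degree bound. The constants implicit in the next two theorems are absolute.

\begin{theorem}\label{thm:rank}
Let $0<\delta\le1/2$. For any simple graph $G$, one can estimate $\rho_{k,\ell}(G)$ within $\delta kn$, with probability at least $2/3$, using $(1/\delta)^{O(1/\sqrt\delta)}$ queries. If up to $m$ parallel edges may join two vertices, then $(km/\delta)^{O(1/\sqrt\delta)}$ queries suffice.
\end{theorem}

\begin{theorem}\label{thm:test}
Let $\delta=\min\{1/2,\epsilon d/k\}$. In the bounded-degree model, $(k,\ell)$-fullness is testable with $(1/\delta)^{O(1/\sqrt\delta)}$ queries for simple graphs, and with $(kd/\delta)^{O(1/\sqrt\delta)}$ queries for multigraphs.
\end{theorem}

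The square root is optimal, and this holds uniformly in $k$, $\ell$ and $d$.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c_0>0$ with the following property. Let $k\ge2$, $d>2k$ and $\delta=\epsilon d/k$. Suppose that $\delta\le c_0/k$, or that $\delta\le c_0$ and $d\ge3k$. Then, for infinitely many $n$, every tester for the $(k,\ell)$-fullness of simple $n$-vertex graphs with degree bound $d$ makes at least $2^{c_0/\sqrt\delta}$ queries.
\end{theorem}

Taking $d=3k$ shows that, for every $k\ge2$ and every $\ell$, the first bound of Theorem~\ref{thm:rank} is optimal up to a factor $O(\log(1/\delta))$ in the exponent. We do not close this logarithmic gap. The case $k=1$ has polynomial testers~\cite[Appendix~A]{ITY}, and we treat $d\le2k$ in Appendix~\ref{sec:easy}. We thus obtain a dichotomy.

\begin{corollary}
Fix $k$, $\ell$ and $d$. If $k=1$ or $d\le2k$, then $(k,\ell)$-fullness is testable with $\poly(1/\epsilon)$ queries. Otherwise its query complexity lies between $2^{\Omega(1/\sqrt\epsilon)}$ and $(1/\epsilon)^{O(1/\sqrt\epsilon)}$.
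\end{corollary}

\paragraph{Related works}
For $k=\ell=1$, estimating the rank means counting connected components, which Chazelle, Rubinfeld and Trevisan~\cite{CRT05} do with polynomially many queries. The algorithm of~\cite{ITY} deletes redundant edges from small circuits and then calls the matching estimator of Yoshida, Yamamoto and Ito~\cite{YYI09}. Cohen and Roghani~\cite{CR26} recently gave a $\Delta^{O(1/\epsilon)}$-query estimator for matchings in bipartite graphs of maximum degree $\Delta$. Substituting it into~\cite{ITY} gives $2^{O(1/\epsilon)}$ queries for fixed $k$ and $d$, the best earlier bound known to us. When $\ell>0$, a faster matching routine alone does not improve on this, because the deletion step explores balls of radius $\Theta(1/\epsilon)$. Tanigawa and Yoshida~\cite{TY15} test related cut conditions with constantly many queries under a bound on the average degree.

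The linear lower bound in~\cite{ITY} applies only to one-sided error. For estimating matching size, Behnezhad, Roghani and Rubinstein~\cite{BRR23} prove a lower bound of $\Delta^{\Omega(1/\epsilon)}$ when $\log^4n\le\Delta\le n^\epsilon$. Theorem~\ref{thm:lower} allows two-sided error and needs only degree $2k+1$.

\paragraph{Applications}
By Laman's theorem~\cite{Lam70}, $2n-3-\rho_{2,3}(G)$ is the number of internal degrees of freedom of a generic bar-joint framework in the plane. So estimating this number within $\delta n$ has query complexity $\exp(\widetilde\Theta(\delta^{-1/2}))$, both for graphs of maximum degree five and for all simple graphs. The case $\ell=k$ concerns packing $k$ spanning trees, or equivalently $(k,0)$-edge-connected-orientability. The multigraph bound covers the $(6,6)$-count with five copies of each edge that is used for molecules~\cite{KT11}.

\paragraph{Organization and proof overview}
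Section~\ref{sec:pre} recalls how $\calM_{k,\ell}(G)$ decomposes into rigid blocks.

Section~\ref{sec:cover} treats a linear program for $\rho_{k,0}$. We compute locally a nearly optimal solution that is also \emph{central}: on average it gives substantial weight to every variable that some nearly optimal solution uses. This takes $O(1/\sqrt\delta)$ linear systems, each solved by random walks as in~\cite{AKP19}. The square-root trade-off is inspired by electrical-flow algorithms~\cite{CKMST11,LRS13}, and the rescaling by interior-point methods such as~\cite{Mad13}. The inner loop is the Halpern--Peaceman--Rachford iteration~\cite{ZYS22}.

Section~\ref{sec:rank} contains the main step, the passage to general $\ell$. As in~\cite{ITY}, we delete redundant edges until $\rho_{k,0}$ is close to $\rho_{k,\ell}$. The difficulty is to find a block with about $1/\delta$ vertices without exploring a ball of that radius. We use the central solution as a system of conductances. Near-optimality forces a typical block to have small boundary conductance, and centrality forces it to have small internal resistance. A random walk therefore crosses it with probability $\exp(-O(1/\sqrt\delta))$, up to a polynomial factor. Each round of walks halves our bound on the difference between the two ranks.

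Section~\ref{sec:degree} removes the dependence on the degrees and on $k$. Section~\ref{sec:lower} proves the lower bound by hiding a bottleneck in a long chain of expanders. From~\cite{BRR23} we borrow the use of misleading edges and the reduction to a game on a tree with hidden labels.

\section{Preliminaries}\label{sec:pre}
A query $(v,i)$ returns the other end of the $i$-th edge at $v$, or $\bot$ if $v$ has fewer than $i$ edges. (Lists with gaps, as allowed in~\cite{ITY}, cost an extra factor $d$.) We count only queries. A random vector or set is \emph{computed locally with $Q$ queries} if any one entry can be evaluated with $Q$ queries, all evaluations sharing the same random tape.

We write $\rho$ for $\rho_{k,\ell}$ and put $\df(G)=kn-\ell-\rho(G)$. For $F\subseteq E$ and $X\subseteq V$, let $F(X)$ be the set of edges of $F$ with both ends in $X$. Let $e(X)$ be the number of edges with at least one end in $X$. A set $X$ with $|X|\ge2$ is \emph{full} if $\rho(E(X))=k|X|-\ell$, and a maximal full set is a \emph{block}. The following facts are standard; see~\cite{LS08}.

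\begin{lemma}\label{lem:blocks}
\begin{description}
\item[(i)] Distinct blocks $X,Y$ satisfy $k|X\cap Y|<\ell$. In particular, $|X\cap Y|\le1$.
\item[(ii)] $\calM_{k,\ell}(G)$ is the direct sum of its restrictions to the sets $E(X)$, for $X$ a block, and of coloops.
\item[(iii)] The sizes of the blocks with at least three vertices sum to at most $3n$.
\item[(iv)] A complete simple graph on more than $2k$ vertices is $(k,\ell)$-full.
\end{description}
\end{lemma}
\begin{proof}
Fix a base $B$, and call $X$ tight if $|X|\ge2$ and $|B(X)|=k|X|-\ell$. If tight sets $X,Y$ satisfy $k|X\cap Y|\ge\ell$, then $|B(X\cap Y)|\le k|X\cap Y|-\ell$, so $X\cup Y$ is tight by supermodularity of $|B(\cdot)|$. Hence the maximal tight sets satisfy (i). A circuit $C$ has $k|V(C)|-\ell+1$ edges, so the vertex set of each fundamental circuit is tight. Hence they also satisfy (ii), and it follows that they are the same for all bases. Every full set is tight for some base, so they are the blocks.

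Part (iii) holds because $k|X|-\ell\ge k|X|/3$ when $|X|\ge3$. For (iv), start from the complete graph on $2k-1$ vertices, which is $(k,2k-1)$-sparse and has $k(2k-1)-(2k-1)$ edges. Join each further vertex to $k$ earlier ones. Finally add any $2k-1-\ell$ missing edges.
\end{proof}

An \emph{assignment} of $F$ maps each edge of $F$ to one of its ends. The \emph{load} of a vertex is the number of edges mapped to it. By Hall's theorem, $F$ has an assignment with loads bounded by non-negative integers $g_v$ if and only if $|F'|\le\sum_{v\in V(F')}g_v$ for all $F'\subseteq F$. Its deficiency version gives
\begin{equation}\label{eq:hall}
\rho_{k,0}(G)=\min_{X\subseteq V}\{k(n-|X|)+e(X)\}.
\end{equation}
Since $\rho_{k,0}(E(X))\le k|X|$, Lemma~\ref{lem:blocks}(ii) gives
\begin{equation}\label{eq:compare}
0\le\rho_{k,0}(G)-\rho(G)\le\ell\cdot\#\{\text{blocks containing a circuit}\}.
\end{equation}
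Given an order on $E$, the \emph{greedy base} consists of the edges that are not last in any circuit. Every other edge is last in its fundamental circuit with respect to this base.

\begin{lemma}\label{lem:distance}
If $n>2k$, the least number of edge modifications that make $G$ full is $\df(G)$. If $G$ has maximum degree at most $d$, where $d>2k$ and $n>2kd$, then $3\df(G)$ modifications make it full while keeping the degree bound and creating no parallel edges.
\end{lemma}
\begin{proof}
One modification changes the rank by at most one, and by Lemma~\ref{lem:blocks}(iv) a base $B$ extends to a sparse set of $kn-\ell$ edges. This proves the first claim.

For the second, let $Y$ be the set of vertices of degree less than $d$ in $B$. As $d(n-|Y|)\le2kn$, we have $|Y|\ge n/d>2k$. Suppose that no non-adjacent pair in $Y$ can be added to $B$ without violating sparsity. Then $B$ is a base of a graph containing a complete graph on $Y$, so $|B(X)|=k|X|-\ell$ for some $X\supseteq Y$. Vertices outside $X$ have degree $d>2k$ in $B$, and hence $|B|\ge kn-\ell$. We can therefore add $\df(G)$ edges to $B$, one at a time, within the degree bound. Now restore the other edges of $G$, omitting at most two for each added edge.
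\end{proof}

We assume $n>2k$ when testing. As in~\cite{ITY}, the modified graph need not obey the degree bound. By Lemma~\ref{lem:distance}, this convention affects only constants when $d>2k$ and $n$ is large.

\section{Central Covers for $\calM_{k,0}(G)$}\label{sec:cover}
Let $H$ be a bipartite graph of maximum degree at most $\Delta$, where $\Delta\ge2$. We call its vertices \emph{nodes} and its edges \emph{links}. Each node $u$ has a capacity $b_u\in\{1,\dots,\Delta\}$, and every link has an end of capacity one. A \emph{matching} is a set of links with at most $b_u$ at each node $u$. Let $\nu$ be the maximum size of a matching. If $H$ is the edge--vertex incidence graph of $G$, with capacity $1$ on edges and $k$ on vertices, then $\nu=\rho_{k,0}(G)$.

Let $A$ be the node--link incidence matrix, extended by $b_u$ copies of the unit column of each node $u$. Let $M$ be its number of columns. A \emph{cover} is a vector $c\ge0$ with $Ac\ge b$. Define
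\[
\gap(x)=\sum_i x_i-\Big(\sum_u b_u-\nu\Big),\qquad
\calY=\{y\in[0,1]^M: Ay=b\}.
\]
By the weighted K\H{o}nig theorem, $H$ has a stable set of capacity $\sum_ub_u-\nu$, so covers have non-negative gap. A matching of size $s$, completed by unit columns, gives $y\in\calY$ with $\gap(y)=\nu-s$.

\begin{definition}
A cover $c\in[\mu,\Delta]^M$ is \emph{$\mu$-central} if, for all $y\in\calY$,
\begin{equation}\label{eq:central}
\gap(c)+\mu\sum_i\frac{y_i}{c_i}\le24\,(\mu M+\gap(y)).
\end{equation}
\end{definition}
In particular, such a cover has gap at most $24\mu M$. The all-ones vector is $1$-central. We now show how to halve $\mu$.

Let $c$ be $\mu$-central, where $\mu\le1$. We use the inner product $\ip{x}{y}=\sum_ix_iy_i/c_i$ and its norm $\|\cdot\|$. Put
\[
T=\lceil\sqrt{50/\mu}\,\rceil,\qquad\tau=T/4,\qquad b'=\tfrac14Ac+\tfrac34b .
\]
Let $\Pi$ be the orthogonal projection onto $\{x:Ax=b'\}$. Let $p(w)$ be the minimizer of $\frac12\|p-w\|^2-\tau\mu\sum_i\ln p_i$ over $p\ge c/4$, that is,
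\[
p(w)_i=\max\Big\{\frac{c_i}{4},\ \frac{w_i+\sqrt{w_i^2+4\tau\mu c_i}}{2}\Big\}.
\]

\begin{algorithm}[ht]
\caption{One phase, starting from a $\mu$-central cover $c$}\label{alg:phase}
\begin{algorithmic}[1]
\STATE $w^0=0$.
\FOR{$j=0,\dots,T-1$}
\STATE $p^j=p(w^j)$,\quad $x^j=\Pi(2p^j-w^j-\tau c)$,\quad $r^j=p^j-x^j$.
\STATE $w^{j+1}=\frac{j+1}{j+2}(w^j-2r^j)$.
\ENDFOR
\STATE \textbf{return} the entrywise maximum $\tilde c=\max\{x^{T-1},p^{T-1}/2\}$.
\end{algorithmic}
\end{algorithm}

Write $\Psi$ for the map that sends $w^j$ to $w^j-2r^j$. It is the composition of $w\mapsto2p(w)-w$, which is $1$-Lipschitz in each coordinate, with the isometry $v\mapsto2\Pi(v-\tau c)-v$. Thus $\Psi$ is non-expansive. The next lemma is the usual estimate for Halpern's iteration~\cite{Dia20,Lie21}.

\begin{lemma}\label{lem:halpern}
$j\|r^j\|^2+\ip{r^j}{w^j}\le0$ for all $j$.
\end{lemma}
\begin{proof}
Non-expansiveness gives $\|r^{j+1}-r^j\|^2\le\ip{r^{j+1}-r^j}{w^{j+1}-w^j}$. Also
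\[
w^{j+1}-w^j=-\frac{w^{j+1}}{j+1}-2r^j=-\frac{w^j+2(j+1)r^j}{j+2}.
\]
Use the first expression in the product with $r^{j+1}$ and the second in the product with $r^j$. This yields
\[
\frac{(j+1)\|r^{j+1}\|^2+\ip{r^{j+1}}{w^{j+1}}}{j+1}\le\frac{j\|r^j\|^2+\ip{r^j}{w^j}}{j+2},
\]
and the lemma follows by induction.
\end{proof}

\begin{lemma}\label{lem:phase}
The vector $\tilde c$ is a cover, and for every $y\in\calY$,
\[
\gap(\tilde c)+\frac\mu2\sum_i\frac{y_i}{\tilde c_i}\le11\,(\mu M+\gap(y)).
\]
\end{lemma}
\begin{proof}
We omit the superscript $T-1$. We have $\tilde c>0$ and $A\tilde c\ge Ax=b'\ge b$. Put $S=\mu M+\gap(y)$ and $z=\frac14c+\frac34y$. Since $z\ge c/4$ and $Az=b'$, the optimality conditions for $p$ and $x$ give
\begin{align*}
\tau\mu\Big(\sum_i z_i/p_i-M\Big)&\le\ip{p-w}{z-p},\\
\tau\,(\gap(x)-\gap(z))&=\ip{p-w+r}{x-z}.
\end{align*}
The right-hand sides add up to $\ip rw-\|r\|^2-\ip rz$, which is at most $-T\|r\|^2-\ip rz$ by Lemma~\ref{lem:halpern}. Divide by $\tau$ and use $\frac4T|\ip rz|\le2\|r\|^2+2\|z\|^2/T^2$ to get
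\begin{equation}\label{eq:step}
\gap(x)+2\|r\|^2+\mu\sum_i z_i/p_i\le\gap(z)+\mu M+\frac{\mu}{25}\|z\|^2 .
\end{equation}
By \eqref{eq:central}, $\gap(z)+\mu M\le7S$. Moreover $\mu\|c\|^2\le\mu M+\gap(c)\le25S$ and $\mu\|y\|^2\le\mu\sum_iy_i/c_i\le24S$. Hence the right-hand side of \eqref{eq:step} is at most $8S$.

On the left, $p_i/2-x_i=r_i-p_i/2\le r_i^2/(2p_i)\le2r_i^2/c_i$, so $\gap(\tilde c)\le\gap(x)+2\|r\|^2$. Also $z_i/p_i\ge\frac38y_i/\tilde c_i$. As $\gap(\tilde c)\ge0$, the quantity in the lemma is at most $\frac43\cdot8S\le11S$.
\end{proof}

Only $\Pi$ is not local in Algorithm~\ref{alg:phase}. We approximate it by random walks.

\begin{lemma}\label{lem:projection}
For $0<\eta<1$ there is a random map $\hat\Pi$ such that $\E\|\hat\Pi(v)-\Pi(v)\|\le\eta(\|v\|+\sqrt M)$ for every $v$. Evaluating an entry of $\hat\Pi(v)$ takes $\poly(\Delta/(\mu\eta))$ queries to $v$, $c$ and $H$.
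\end{lemma}
\begin{proof}
Let $C=\diag(c)$ and $\Lambda=\diag(Ac)$, so $1\le\Lambda_u\le2\Delta^2$. Then $ACA^\top=\Lambda(I+P)$, where $P_{uu'}=c_{uu'}/\Lambda_u$ for links $uu'$ and all other entries of $P$ vanish. Because of the unit columns, the row sums of $P$ are at most $1-\kappa$, where $\kappa=\mu/(2\Delta^2)$. Thus
\[
\Pi(v)=v-CA^\top\sum_{j\ge0}(-P)^js,\qquad s=\Lambda^{-1}(Av-b').
\]
Let $(X_j)$ be the killed walk with transition matrix $P$, with $s(X_j)=0$ after killing. Put $\|s\|_\Lambda^2=\sum_u\Lambda_us_u^2$. Since $\Lambda P$ is symmetric,
\[
\sum_u\Lambda_u\,\E[s(X_j)^2\mid X_0=u]\le(1-\kappa)^j\|s\|_\Lambda^2 .
\]
Estimate each entry of the series by averaging $\sum_{j<J}(-1)^js(X_j)$ over $J^4$ independent walks. The root mean square error in $\|\cdot\|_\Lambda$ is at most $\big(1/J+\sum_{j\ge J}(1-\kappa)^{j/2}\big)\|s\|_\Lambda$. The matrices $A$, $C^{\pm1}$ and $\Lambda^{\pm1}$ have operator norm $\poly(\Delta/\mu)$, and $b'$ has at most $M$ entries, each at most $2\Delta^2$. So $J=\poly(\Delta/(\mu\eta))$ suffices.
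\end{proof}

\begin{theorem}\label{thm:cover}
Let $\mu_0\in\{1,\frac12,\frac14,\dots\}$. A cover in $[\mu_0,\Delta]^M$ that is $\mu_0$-central with probability at least $1-\mu_0/100$ can be computed locally with $(\Delta/\mu_0)^{O(1/\sqrt{\mu_0})}$ queries to $H$.
\end{theorem}
\begin{proof}
Start from the all-ones vector, and do the following for $\mu=1,\frac12,\dots,2\mu_0$, with $\mu'=\mu/2$. Run Algorithm~\ref{alg:phase} with independent copies of $\hat\Pi$ in place of $\Pi$. Clip the entries of the result to $[\mu',\Delta]$. At each node that is then undercovered, raise one unit column by the shortfall. The outcome $c'$ is always a cover in $[\mu',\Delta]^M$.

Assume that the input $c$ of the phase is $\mu$-central, and put $\Theta_y(x)=\gap(x)+\mu'\sum_iy_i/x_i$. Let $c^*$ be the exact output $\tilde c$ clipped to $[\mu',\Delta]$. It is a cover, as $b\le\Delta$. Raising entries to $\mu'$ increases $\Theta_y$ by at most $\mu'M$, and lowering entries to $\Delta$ does not increase it.

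The exact iterates satisfy $\|w^j\|\le j\|\Psi(0)\|\le\poly(\Delta/\mu)\sqrt M$. Let $e_j$ be the expected distance from the computed iterate to $w^j$. By non-expansiveness and Lemma~\ref{lem:projection},
\[
e_{j+1}\le(1+2\eta)e_j+\eta\poly(\Delta/\mu)\sqrt M .
\]
The expected errors in $p^j$ and $x^j$ obey the same bound. Choose $\eta=1/\poly(\Delta/\mu_0)$ small enough. By Cauchy--Schwarz and Markov's inequality, with probability at least $1-\mu_0^2/100$ the computed clipped vector is within $\mu'^2M/4$ of $c^*$ in the $1$-norm. Its shortfalls then total at most twice this distance. For all $y\in\calY$, Lemma~\ref{lem:phase} now gives
\[
\Theta_y(c')\le\Theta_y(c^*)+\Big(3+\frac1{\mu'}\Big)\frac{\mu'^2M}{4}\le\Theta_y(\tilde c)+\mu M\le12(\mu M+\gap(y)).
\]
So $c'$ is $\mu'$-central. There are at most $1/\mu_0$ phases, which bounds the failure probability.

The phases have $O(1/\sqrt{\mu_0})$ iterations in total. An entry computed in one iteration reads $\poly(\Delta/\mu_0)$ entries computed earlier. Recursive evaluation gives the query bound.
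\end{proof}

\section{Approximating the Rank for General $\ell$}\label{sec:rank}
In this section we are given a graph $G$ and membership access to a full set $K\subseteq V$. Let $U=V\setminus K$, and let $E_0$ be the set of edges with an end in $U$. We call $(G,K)$ a \emph{$D$-bounded instance}, where $D\ge2k$, if
\begin{itemize}
\setlength{\itemsep}{0pt}
\item every vertex of $U$ has degree at most $D$,
\item $|E_0|\le16kn$, and
\item no two vertices are joined by more than $2k-\ell$ edges of $E_0$.
\end{itemize}
Only the lists of vertices in $U$ will be read. Section~\ref{sec:degree} reduces the general problem to this one.

Order the edges with those inside $K$ first, and the rest by the names of their ends, numbering parallel copies. Let $B$ be the part of the greedy base in $E_0$. Then
\begin{equation}\label{eq:rankB}
\rho(G)=k|K|-\ell+|B|.
\end{equation}
Sparsity of the greedy base gives $|F'|\le k|V(F')\cap U|$ for $F'\subseteq B$. So $B$ has an assignment $O$ into $U$ with loads at most $k$.

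Let $X_0$ be the block containing $K$, and put $\ell_{X_0}=0$. Any other block $X$ has at most one vertex in $K$, and we put $\ell_X=\ell-k|X\cap K|$. By Lemma~\ref{lem:blocks}(i), $1\le\ell_X<2k$ for these blocks. Every block satisfies
\begin{equation}\label{eq:BX}
|B(X)|=k|X\cap U|-\ell_X .
\end{equation}

The algorithm maintains a set $F$ with $B\subseteq F\subseteq E_0$. A block $X\ne X_0$ is \emph{open} if $F(X)\not\subseteq B$. Open blocks have at least three vertices, by the bound on multiplicities. Our potential is
\[
\Phi(F)=\sum_{X\text{ open}}\ell_X .
\]
Let $H(F)$ be the incidence graph between $F$ and $U$, with capacity $1$ on $F$ and $k$ on $U$, and let $\nu(F)$ be its maximum matching size. Section~\ref{sec:cover} applies to it with $\Delta=D$ and $M\le M_0:=49kn$.

Let $c$ be a cover for $H(F)$, and regard its entries on links as conductances. For an open block $X$ we use the following notation.
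\begin{itemize}
\setlength{\itemsep}{0pt}
\item $H_X$ is the subgraph of $H(F)$ induced by $F(X)\cup(X\cap U)$.
\item $Z_X$ is the set of vertices of $X\cap U$ that lie in $X_0$ or in another open block.
\item $\beta_X$ is the total conductance of links that leave $H_X$ at nodes outside $Z_X$.
\item $R_X$ is the largest effective resistance in $H_X$ between two vertices of $X\cap U$.
\end{itemize}
Recall that the effective resistance is the least energy $\sum_if_i^2/c_i$ of a unit flow $f$. The next two lemmas bound the boundaries and the resistances.

\begin{lemma}\label{lem:boundary}
We have $|B|\le\nu(F)\le|B|+\Phi(F)$. For every cover $c$,
\[
\sum_{X\text{ open}}(\beta_X+k|Z_X|)\le2(\Phi(F)+\gap(c)).
\]
\end{lemma}
\begin{proof}
The assignment $O$ shows that $\nu(F)\ge|B|$. Let $\calX$ consist of $X_0$ and the open blocks. Put
\[
F_1=\bigcup_{X\in\calX}F(X),\qquad W=\bigcup_{X\in\calX}(X\cap U),\qquad\sigma=\sum_{X\in\calX}|X\cap U|-|W|.
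\]
Then $\sum_X|Z_X|\le2\sigma$. Since $F\setminus F_1\subseteq B$, equation \eqref{eq:BX} gives
\[
|F\setminus F_1|+k|W|=|B|+\Phi(F)-k\sigma .
\]
The set $I=F_1\cup(U\setminus W)$ is stable in $H(F)$. The links counted by the $\beta_X$ are distinct and join $W$ to $F\setminus F_1$, so they avoid $I$. Summing the covering constraints over $I$ gives $\sum_ic_i\ge\sum_{u\in I}b_u+\sum_X\beta_X$. This rearranges to
\[
(\nu(F)-|B|)+k\sigma+\sum_X\beta_X\le\Phi(F)+\gap(c).
\]
The second claim follows. A cover with gap zero gives the upper bound on $\nu(F)$.
\end{proof}

\begin{lemma}\label{lem:resistance}
Let $\lambda_X=\min\{k,\ell_X\}$. If $c$ is $\mu$-central, then
\[
\mu\sum_{X\text{ open}}\lambda_X^2R_X\le48\mu M+98\,\Phi(F).
\]
\end{lemma}
\begin{proof}
For each open $X$, choose $a,a'\in X\cap U$ attaining $R_X$. Choose a third vertex $a''\in X$, taking the vertex of $X\cap K$ if there is one. Prescribe load $k-\lambda_X$ at $a$, load $k-(\ell-\lambda_X)$ at $a''$, and load $k$ elsewhere in $X$. These numbers are non-negative, vanish on $X\cap K$, and sum to $|B(X)|$. Sparsity implies Hall's condition, so $B(X)$ has an assignment $O_X$ with exactly these loads. Define $O'_X$ in the same way with $a'$ in place of $a$.

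View assignments as sets of links. The difference of $O_X$ and $O'_X$ is a flow of value $\lambda_X$ between $a$ and $a'$ in $H_X$, with entries in $\{0,\pm1\}$. Hence
\begin{equation}\label{eq:energy}
\lambda_X^2R_X\le\sum_{i\in O_X}\frac1{c_i}+\sum_{i\in O'_X}\frac1{c_i}.
\end{equation}

In $O$, replace the assignment of $B(X)$ by $O_X$, for all open $X$ at once. By \eqref{eq:BX}, the loads that $B(X)$ placed on $X\cap U$ fell short of $k$ by $\ell_X$ in total. So the increases in load caused by $X$ sum to at most $\ell_X$. Removing at most $\Phi(F)$ links therefore leaves a matching. By Lemma~\ref{lem:boundary}, the corresponding $y\in\calY$ has gap at most $2\Phi(F)$. Each removed link has $\mu/c_i\le1$, so \eqref{eq:central} gives
\[
\mu\sum_{X\text{ open}}\ \sum_{i\in O_X}\frac1{c_i}\le24(\mu M+2\Phi(F))+\Phi(F).
\]
The same holds for the $O'_X$. Now sum \eqref{eq:energy}.
\end{proof}

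In particular each $H_X$ is connected. To turn these bounds into a hitting probability, we use a discrete version of Moser's logarithmic energy estimate~\cite{Mos61}.

\begin{lemma}\label{lem:hitting}
Consider a finite connected graph with conductances $c_{uv}>0$ and killing weights $o_u>0$. A walk at $u$ moves to $v$ or is killed with probabilities proportional to $c_{uv}$ and $o_u$. Let $a,a'$ be nodes at effective resistance $R$, and let $Z$ be any set of nodes. The walk from $a$ reaches $a'$ with probability at least
\[
\exp\bigg(-\sqrt{R\Big(|Z|+\sum_{u\notin Z}o_u\Big)}\,\bigg)\prod_{u\in Z}\min\{1,1/o_u\}.
\]
\end{lemma}
\begin{proof}
Let $h(u)>0$ be the probability of reaching $a'$ from $u$. First let $Z=\emptyset$. The sum $\sum_vc_{uv}(h(v)/h(u)-1)$ equals $o_u$ for $u\ne a'$ and is non-positive for $u=a'$. Adding these sums and using $e^x+e^{-x}-2\ge x^2$, we get
\[
\sum_{uv}c_{uv}(\ln h(u)-\ln h(v))^2\le\sum_uo_u .
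\]
Pair the gradient of $\ln h$ with a unit flow of energy $R$ from $a$ to $a'$. Cauchy--Schwarz gives $-\ln h(a)\le\sqrt{R\sum_uo_u}$.

For general $Z$, apply this after lowering $o_z$ to $\min\{1,o_z\}$ for $z\in Z$, and then restore the weights one at a time. The weight at $a'$ is irrelevant. For $z\ne a'$, splitting the walk at its visits to $z$ gives $h(a)=\alpha_1+\alpha_2/(o_z+\alpha_3)$, where $\alpha_1,\alpha_2,\alpha_3\ge0$ do not depend on $o_z$. So raising the weight at $z$ from $1$ to $o_z$ divides $h(a)$ by at most $o_z$.
\end{proof}

\begin{algorithm}[ht]
\caption{\textsf{Prune}$(F,\mu)$, where $C$ is a large absolute constant}\label{alg:prune}
\begin{algorithmic}[1]
\STATE Let $c$ be the cover for $H(F)$ given by Theorem~\ref{thm:cover} with parameter $\mu$.
\FOR{each $e\in F$, in parallel}
\STATE From an end of $e$ in $U$, run $\lceil(D/\mu)^{C/\sqrt\mu}\rceil$ independent walks of length $\lceil(D/\mu)^C\rceil$ in $H(F)$, choosing links with probabilities proportional to $c$.
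\STATE Mark $e$ if it is last in a circuit formed by edges of $F$ at the visited vertices.
\ENDFOR
\STATE \textbf{return} the set $F'$ of unmarked edges.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:prune}
The output of Algorithm~\ref{alg:prune} always contains $B$. If $\Phi(F)\le\mu M_0$, then $\Phi(F')\le\mu M_0/2$ with probability at least $1-\mu/50$.
\end{lemma}
\begin{proof}
No edge of $B$ is last in a circuit, so $B\subseteq F'$. Assume that $c$ is $\mu$-central. For open $X$ put
\[
\omega_X=\beta_X+k|Z_X|+\mu\lambda_X^2R_X+\mu k|X| .
\]
Lemmas~\ref{lem:boundary}, \ref{lem:resistance} and \ref{lem:blocks}(iii) give
\[
\sum_X\omega_X\le50\mu M_0+146\mu M_0+3\mu kn\le200\mu M_0 .
\]
Call $X$ \emph{good} if $\omega_X\le800\ell_X$. The other open blocks contribute at most $\mu M_0/4$ to $\Phi(F)$.

Let $X$ be good. Since $\ell_X/2\le\lambda_X\le k$, we have
\[
|Z_X|=O(1),\quad|X|=O(1/\mu),\quad\beta_X+|Z_X|=O(\ell_X),\quad R_X=O\big(1/(\mu\ell_X)\big).
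\]
Let $s=O(D/\mu)$ be the number of nodes of $H_X$. Apply Lemma~\ref{lem:hitting} to $H_X$ with $Z=Z_X$, letting $o_u$ be $1/s$ plus the conductance of the links that leave $H_X$ at $u$. As $o_u\le D^2+1$, the killed walk goes from any vertex of $X\cap U$ to any other with probability at least $\pi=e^{-O(1/\sqrt\mu)}D^{-O(1)}$.

This walk is killed with probability at least $1/(s(D^2+1))$ in each step. So it survives $\poly(D/\mu)$ steps with probability at most $\pi/2$. Each of its trajectories is at least as likely for the walk in Algorithm~\ref{alg:prune}. Hence one walk of the algorithm started in $X\cap U$ visits a given vertex of $X\cap U$ with probability at least $\pi/2$.

For large $C$, a union bound shows that, with probability at least $1-\mu/400$, the walks of every $e\in F(X)$ together visit all of $X\cap U$. In that case each $e\in F(X)\setminus B$ sees its fundamental circuit, which lies in $B(X)+e$, and is marked. Then $X$ is no longer open. By Markov's inequality, the good blocks that stay open contribute at most $\mu M_0/4$, except with probability $\mu/100$.
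\end{proof}

\begin{theorem}\label{thm:bounded}
For a $D$-bounded instance and $0<\delta\le1/2$, one can estimate $\rho(G)$ within $\delta kn$, with probability at least $0.9$, using $(D/\delta)^{O(1/\sqrt\delta)}$ queries.
\end{theorem}
\begin{proof}
Let $\mu_0$ be the largest power of two with $24\mu_0M_0\le\delta kn/2$. Start with $F=E_0$, for which $\Phi(F)\le2kn\le M_0$ by Lemma~\ref{lem:blocks}(iii). Apply \textsf{Prune} with $\mu=1,\frac12,\dots,2\mu_0$. Then apply Theorem~\ref{thm:cover} to the final $H(F)$ with parameter $\mu_0$. With probability at least $0.95$, we have $\Phi(F)\le\mu_0M_0$ and $\gap(c)\le24\mu_0M_0$. By \eqref{eq:rankB} and Lemma~\ref{lem:boundary}, the number
\[
kn-\ell+|F|-\sum_ic_i=k|K|-\ell+\nu(F)-\gap(c)
\]
is then within $\delta kn/2$ of $\rho(G)$.

Charge each edge of $F$ and its columns to its first end in $U$, and charge the unit columns of a vertex to that vertex. This writes $|F|-\sum_ic_i$ as a sum of $n$ terms, each bounded by $\poly(D)$. Sampling $\poly(D/\delta)$ vertices estimates it within $\delta kn/2$ with probability $0.99$.

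A query to the output of \textsf{Prune}$(F,\mu)$ takes $(D/\mu)^{O(1/\sqrt\mu)}$ queries to $F$. These costs multiply, and their exponents form a geometric series with sum $O(1/\sqrt\delta)$.
\end{proof}

\section{Removing the Dependence on $d$ and $k$}\label{sec:degree}
For $Z\subseteq V$, let $G^Z$ be $G$ with a complete graph on $Z$ added. We show that the vertices of high degree and the dense parts of $G$ can be made into one full set at little cost in rank. The dense parts are found by repeatedly removing vertices of low degree, as in~\cite{BE10,ELR20}.

Suppose that $G$ has multiplicities at most $m$. Set
\[
t=\lceil20/\delta\rceil,\qquad D=mkt^3,\qquad r=\lceil\log_2(3t+1)\rceil .
\]
If $n\le D$ we read the whole graph, so assume $n>D$. Order the edges by the names of their ends, numbering parallel copies, and proceed as follows.
\begin{enumerate}
\item Let $K_0$ consist of the first $2k+1$ vertices and all vertices of degree greater than $D$.
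\item Keep only the first $2k-\ell$ copies of each edge. Delete also every edge that is last in a circuit contained in a ball of radius $r$ of $G-K_0$. Call the result $G_1$.
\item Let $Q_0=V$. Let $Q_{i+1}$ consist of $K_0$ and the vertices of degree greater than $16k$ in $G_1[Q_i]$. Put $K=Q_r$.
\end{enumerate}

\begin{lemma}\label{lem:pin}
The pair $(G_1^K,K)$ is a $D$-bounded instance, and
\[
\rho(G)\le\rho(G_1^K)\le\rho(G)+9kn/t .
\]
The set $K$ and the lists in $G_1$ of vertices outside $K$ can be computed locally with $D^{O(r)}$ queries.
\end{lemma}
\begin{proof}
The set $K$ is full in $G_1^K$ by Lemma~\ref{lem:blocks}(iv). Charging an edge to an end that is removed first in Step~3 shows that at most $16kn$ edges have an end outside $K$. The other conditions hold by construction. All steps explore only to distance $O(r)$ and never read the list of a vertex of $K_0$, which gives the query bound.

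The graph $G_1$ contains the greedy base of $G$, so it has the same rank and the same blocks. Call a block \emph{large} if it has more than $t$ vertices. There are at most $3n/t$ large blocks; let $W$ be their union. Each other block has at most $mt^2/2$ edges in $G$, including an edge of the base. Thus the degrees outside $W$ sum to at most $mt^2kn$, and $|K_0\setminus W|\le n/t+2k+1\le2n/t$.

Put $Z=W\cup K_0$. The matroid of $G_1^Z$ is spanned by the edges inside $Z$ and the base edges outside large blocks. Hence
\begin{equation}\label{eq:Z}
\rho(G_1^Z)\le k|Z|+\rho(G)-\sum_{X\text{ large}}(k|X|-\ell)\le\rho(G)+8kn/t .
\end{equation}
Let $X_0$ be the block of $G_1^Z$ containing $Z$. Any other block $X$ of $G_1^Z$ has at most one vertex in $X_0$. It is therefore full in $G_1$ and not contained in $W$, so $|X|\le t$.

\begin{claim}
Let $Y\subseteq V\setminus X_0$, and let $F$ be the set of edges of $G_1[X_0\cup Y]$ with an end in $Y$. Then $|F|\le4k|Y|$.
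\end{claim}
\begin{proof}
Lemma~\ref{lem:blocks}(ii) for $G_1^Z$ gives $\rho(F)+k|X_0|-\ell\le k|X_0\cup Y|-\ell$, so $\rho(F)\le k|Y|$. By the same lemma, it suffices to prove $\rho(F(X))\ge|F(X)|/4$ for each block $X\ne X_0$.

Split $F(X)$ into the set $F'$ of edges that meet $X_0$ and the rest $F''$. If $F'\ne\emptyset$, then $\ell>k$, and $F'$ is a star with multiplicities at most $2k-\ell$. Such a star is sparse. It remains to show $\rho(F'')\ge|F''|/3$.

We use the standard ball-growing argument in $(X,F'')$. Let $s=|F''|/(3t)$, which we may assume is positive. Choose a vertex, and let $a_j$ be the number of edges inside the ball of radius $j$ around it. Stop at the first $j$ for which at most $a_j+s$ edges leave the ball. Until then $a_j+s$ at least doubles in each step, so $j\le r$. Keep the edges inside the ball, discard those leaving it, remove its vertices, and repeat. There are at most $t$ balls, so at least $|F''|/3$ edges are kept. By Step~2, no ball contains a circuit. The balls are vertex-disjoint, so the kept edges form a sparse set.
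\end{proof}

Apply the claim to $Y_i=Q_i\setminus X_0$. The degrees of its vertices in $G_1[Q_i]$ sum to at most $8k|Y_i|$, so $|Y_{i+1}|\le|Y_i|/2$ and $|Y_r|\le n/t$. Since $K\subseteq X_0\cup Y_r$ and $X_0$ is full in $G_1^Z$, we have $\rho(G_1^K)\le\rho(G_1^Z)+k|Y_r|$. Now use \eqref{eq:Z}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Apply Theorem~\ref{thm:bounded} with accuracy $\delta/2$ to $(G_1^K,K)$. By Lemma~\ref{lem:pin}, this estimates $\rho(G)$ within $\delta kn$, with probability $0.9$, using $(km/\delta)^{O(1/\sqrt\delta)}$ queries. This proves the bound for multigraphs. It also proves the bound for simple graphs when $k\le k':=\lceil480/\delta^2\rceil$.

Let $G$ be simple and $k>k'$. A circuit has minimum degree greater than $k$, since otherwise deleting a vertex would leave a dependent set. By \eqref{eq:compare} and Lemma~\ref{lem:blocks}(iii), $\rho_{k,0}(G)-\rho(G)\le6n\le\delta kn/4$.

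Form $G'$ by keeping each edge independently with probability $k'/k$. For each $X$, Chernoff's bound shows that $\min\{e_{G'}(X),k'n\}$ is within $\delta k'n/4$ of $\frac{k'}k\min\{e_G(X),kn\}$, except with probability $2e^{-10n}$. Such truncation does not change the minimum in \eqref{eq:hall}. By a union bound over $X$, with probability $0.99$ the number $\frac k{k'}\rho_{k',0}(G')$ is within $\delta kn/4$ of $\rho_{k,0}(G)$. So it suffices to run the estimator above on $G'$, with parameters $(k',0)$ and accuracy $\delta/2$.

That estimator makes $Q=(1/\delta)^{O(1/\sqrt\delta)}$ requests of one kind: given $v$, report that its degree exceeds $D=\poly(1/\delta)$, or else list its neighbors. We generate $G'$ on demand. For a new $v$, one query decides whether its degree in $G$ exceeds $J=\lceil100(D+Q)k/k'\rceil$.

If it does, we report a degree above $D$. At most $Q$ edges at $v$ have been decided so far, so this answer is wrong with probability at most $e^{-10Q}$. Otherwise we select each of the first $J$ positions of its list with probability $k'/k$ and query the selected ones. Edges to vertices whose lists were generated earlier keep their earlier outcome; we can recognize them because $G$ is simple. The expected number of queries is $O(Q(D+Q))$, and we stop at a hundred times this bound. The total failure probability is less than $1/3$.
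\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
A full graph has $\df(G)=0$. By Lemma~\ref{lem:distance}, an $\epsilon$-far graph has $\df(G)\ge\delta kn/2$. Apply Theorem~\ref{thm:rank} with accuracy $\delta/5$, taking $m=d$ for multigraphs.
\end{proof}

\section{Lower Bounds for Two-Sided Error Testers}\label{sec:lower}
We now prove Theorem~\ref{thm:lower}. The hard graphs consist of $L=\Theta(1/\delta)$ levels with $N$ vertices each. The first level lacks edges and the last levels have a surplus. In one distribution the surplus can be passed along the levels, and in the other it cannot. The notation $o(\cdot)$ refers to $N\to\infty$ with all other parameters fixed.

Let $L$ be a multiple of $12$. We define two Markov chains on $\{1,\dots,L\}$. With probability $1/L$, a transition is a \emph{reset} to a uniformly random level. Otherwise it is a \emph{step} by a uniformly random sign, and a step that would leave $\{1,\dots,L\}$ stays in place. This defines $\Gamma^{\rm yes}$. In $\Gamma^{\rm no}$, steps between $L/2$ and $L/2+1$ also stay in place. Both transition matrices are symmetric.

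Call level $i$ \emph{middle} if $L/3<i\le2L/3$, and \emph{outer} if $i\le L/6$ or $i>5L/6$. Consider the following game for a chain $\Gamma$. In each move, a player opens either a new root, whose level is uniform, or a new child of an earlier node, whose level is obtained from its parent's by an independent transition. The player is told the level if it is outer, and is otherwise told only that it is not outer.

\begin{lemma}\label{lem:game}
For a player making $Q$ moves, the acceptance probabilities under $\Gamma^{\rm yes}$ and $\Gamma^{\rm no}$ differ by at most $24QLe^{-\sqrt L/11}$.
\end{lemma}
\begin{proof}
Generate in advance the forest of all nodes that could be opened. Call a node \emph{starred} if its level is middle, or if it is obtained by a step from a starred node. Its \emph{symbol} is $*$ if it is starred, and is its level otherwise.

The symbols form a Markov process with the same law for both chains. Indeed, the chains agree outside the middle levels. A child of a starred node has each non-middle level as its symbol with probability $1/L^2$, and has symbol $*$ otherwise.

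In the \emph{ideal game}, the player is told that starred nodes are not outer. The ideal game depends only on the symbols, so its outcome has the same law for both chains. It agrees with the real game until a starred outer node is opened. We bound the probability of this event in the ideal game.

Condition on all symbols and on the player's coins. This fixes the opened nodes. The transitions from starred nodes to starred children remain independent. Each is a step with probability
\[
\frac{1-1/L}{1-2/(3L)}\le1-\frac1{3L},
\]
and then its sign is uniform. Let $v$ be the first starred outer node opened, and consider the path to $v$ from its nearest middle ancestor. This path consists of starred nodes and of steps that do not stay in place. Their signs sum to at least $L/6$ in absolute value. For a fixed $v$, Hoeffding's inequality bounds the probability of such a path, summed over its length $j$, by
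\[
\sum_{j\ge1}2\exp\Big(-\frac j{3L}-\frac{L^2}{72j}\Big)
\le2e^{-\sqrt{L/108}}\sum_{j\ge1}e^{-j/(6L)}\le12Le^{-\sqrt L/11}.
\]
Sum over the $Q$ opened nodes and the two chains.
\end{proof}

Each level will contain a copy of the following graph. A vector of demands with sum zero is \emph{routable} if it is met by a flow of absolute value at most one on each edge.

\begin{lemma}\label{lem:gadget}
There is an absolute constant $\alpha>0$ such that, for every $k\ge2$, there is an integer $1\le q<k$ with the following property. For all large even $N$, some $(k+1)$-regular graph $H_0$ on $N$ vertices has $o(N)$ cycles of each fixed length and a set $S$ of \emph{terminals} such that $q|S|\ge2\alpha kN$, and all demands on $S$ with sum zero and absolute values at most $q$ are routable.
\end{lemma}
\begin{proof}
A random $(k+1)$-regular graph has $O(1)$ cycles of each fixed length in expectation. By Friedman's theorem~\cite{Fri08,Bor20}, its second eigenvalue is at most $2\sqrt k+o(1)$ with probability $1-o(1)$. As $(\sqrt k-1)^2>k/12$, we can choose $H_0$ so that at least $k|X|/24$ edges leave each set $X$ of at most $N/2$ vertices. By the max-flow min-cut theorem, demands bounded by $k/24$ are routable. For $k\ge24$, let $S$ contain all vertices and put $q=\lfloor k/24\rfloor$.

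For $k<24$, put $q=1$, and greedily choose $\Omega(N)$ terminals whose balls of radius five are disjoint trees. Spread each demand evenly over the at least $48$ leaves of its tree. This uses at most $1/3$ of any edge. The new demands are at most $1/48\le k/96$, so routing them uses at most $1/4$ of any edge.
\end{proof}

Discard $O(L^2)$ terminals so that $16L^2$ divides $|S|$, and let $S'$ be a quarter of $S$. Give $q$ \emph{ports}, or unattached half-edges, to each vertex of $S\setminus S'$. The number of ports is $P=3q|S'|\ge\alpha kN$. Put $s=1$ if $d\ge3k$, and $s=q$ otherwise. We define three graphs.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item $H^-$ is $H_0$ with a random pairing of extra half-edges that brings the degrees, not counting ports, to $2k-q$ on $S$ and to $2k$ elsewhere.
\item $H$ is $H^-$ with $q$ random perfect matchings on $S'$ added.
\item $H^+$ is $H$ with $q/s$ further random perfect matchings on $S'$ added.
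\end{itemize}
Loops and parallel edges are allowed for now. A cycle of fixed length using $j\ge1$ of the random edges has $O(N^j)$ possible positions, each present with probability $O(N^{-j})$. So we can fix the three graphs to have $o(N)$ cycles of each fixed length.

Assume $L\ge6s$. For a chain $\Gamma$, build $G_\Gamma$ on $n=LN$ vertices as follows. Level $1$ is a copy of $H^-$, the last $s$ levels are copies of $H^+$, and the others are copies of $H$. Pair all ports uniformly at random, subject to exactly $P\Gamma_{ij}$ ports of level $i$ having partners in level $j$, for all $i,j$. These numbers are even integers. Every vertex has degree $2k$, except that the copies of $S'$ have degree $2k-q$ in level $1$ and degree $2k+q/s\le d$ in the last $s$ levels.

By the same count as before, $G_\Gamma$ has $o(n)$ cycles of each fixed length with probability $1-o(1)$. Let $G'_\Gamma$ be the simple graph obtained by deleting its $o(n)$ loops and repeated edges.

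\begin{lemma}\label{lem:yesno}
For $\Gamma=\Gamma^{\rm no}$, we have $\df(G'_\Gamma)\ge P/24-\ell$. For $\Gamma=\Gamma^{\rm yes}$, we have $\df(G'_\Gamma)=o(n)$ with probability $1-o(1)$.
\end{lemma}
\begin{proof}
In the first case, let $X$ be the union of the first $L/2$ levels. In $G_\Gamma$ its degrees sum to $2k|X|-P/3$, and $(L/2)^2P/L^2=P/4$ edges leave it. So $e(X)=k|X|-P/24$, and \eqref{eq:hall} and \eqref{eq:compare} give the claim.

In the second case, let each vertex of $S'$ in the last $s$ levels supply $q/s$ units, and let each vertex of $S'$ in level $1$ absorb $q$ units. The total is $P/3$, and consecutive levels are joined by at least $P/3$ edges. Divide the flow between consecutive levels evenly among these edges. Inside each level, the remaining demands lie on $S$, sum to zero and are bounded by $q$. They are routable by Lemma~\ref{lem:gadget}.

The resulting flow has net inflow $2k-\deg v$ at every vertex $v$. So at least $\sum_{v\in X}(2k-\deg v)$ edges leave any set $X$, which means that $e(X)\ge k|X|$ in $G_\Gamma$. By \eqref{eq:hall}, $\rho_{k,0}(G'_\Gamma)=kn-o(n)$.

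Forests are sparse, so a block containing a circuit contains a cycle. For each fixed $t$, there are thus $o(n)$ such blocks with at most $t$ vertices, and at most $3n/t$ larger ones. Since $t$ is arbitrary, \eqref{eq:compare} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $L$ be the largest multiple of $12$ that is at most $\alpha/(24\delta)$. For small $c_0$, the hypotheses give $L\ge6s$. Let $N$ be large. By Lemma~\ref{lem:yesno}, the graph $G'_{\Gamma^{\rm no}}$ has deficiency at least $\delta kn-\ell$ and is $\epsilon$-far from fullness. By Lemmas~\ref{lem:yesno} and~\ref{lem:distance}, with probability $1-o(1)$, changing $o(n)$ edges of $G'_{\Gamma^{\rm yes}}$ gives a full simple graph of maximum degree at most $d$. Name the vertices by a uniformly random permutation.

Consider a tester with at most $Q$ queries, where $Q$ does not depend on $N$. Each vertex it sees is within distance $Q$ of a vertex whose name it queried without having seen it, and such a vertex is uniform among the unseen ones. So with probability $1-o(1)$ it meets none of the $o(n)$ altered lists. We may therefore run it on $G_\Gamma$.

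A player simulates the tester with at most $2Q$ moves. Each opened node carries a private copy of the graph of its level. The player knows this graph, because $H^-$ and $H^+$ occur only at outer levels. A new name opens a root and is placed at a uniform vertex of its copy. Following an unused port opens a child and arrives at a uniform port of its copy. Newly reached vertices get random unused names.

In $G_\Gamma$, the partner of an unexposed port of level $i$ lies in level $j$ with conditional probability $\Gamma_{ij}+o(1)$, and is uniform among the other unexposed ports there. With probability $1-o(1)$, no two points of arrival are within distance $2Q$ inside one level. So the simulation has total variation error $o(1)$.

Lemma~\ref{lem:game} now gives $1/3\le48QLe^{-\sqrt L/11}+o(1)$. Hence $Q\ge e^{\sqrt L/11}/(150L)$, which exceeds $2^{c_0/\sqrt\delta}$ when $c_0$ is small enough.
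\end{proof}

\section{Concluding Remarks}
Our upper and lower bounds differ by a factor $\log(1/\delta)$ in the exponent. It arises because each of the $O(1/\sqrt\delta)$ projections multiplies the number of queries by a polynomial in $1/\delta$. We do not know whether $2^{O(1/\sqrt\delta)}$ queries suffice.

The tester of~\cite{ITY} for $(k,\ell)$-edge-connected-orientability has two parts: a rank estimate and a search for small deficient sets. Theorem~\ref{thm:rank} speeds up the first, which is all that is needed for $\ell=0$. For $0<\ell<k$, a deficient set may lie inside a large block, and our analysis does not cover the second part.

\begin{thebibliography}{99}
\bibitem{AKP19} A.~Andoni, R.~Krauthgamer and Y.~Pogrow. On solving linear systems in sublinear time. ITCS 2019. arXiv:1809.02995.
\bibitem{BE10} L.~Barenboim and M.~Elkin. Sublogarithmic distributed MIS algorithm for sparse graphs using Nash-Williams decomposition. \emph{Distributed Computing} 22, 2010.
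\bibitem{BRR23} S.~Behnezhad, M.~Roghani and A.~Rubinstein. Local computation algorithms for maximum matching: new lower bounds. FOCS 2023. arXiv:2311.09359.
\bibitem{Bor20} C.~Bordenave. A new proof of Friedman's second eigenvalue theorem and its extension to random lifts. \emph{Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.} 53, 2020.
\bibitem{CRT05} B.~Chazelle, R.~Rubinfeld and L.~Trevisan. Approximating the minimum spanning tree weight in sublinear time. \emph{SIAM J.\ Comput.} 34, 2005.
\bibitem{CKMST11} P.~Christiano, J.~Kelner, A.~Madry, D.~Spielman and S.-H.~Teng. Electrical flows, Laplacian systems, and faster approximation of maximum flow in undirected graphs. STOC 2011.
\bibitem{CR26} E.~Cohen and M.~Roghani. Optimal LCA and sublinear estimation for bipartite matching in $\Delta^{O(1/\varepsilon)}$ queries. arXiv:2611.06024, 2026.
\bibitem{Dia20} J.~Diakonikolas. Halpern iteration for near-optimal and parameter-free monotone inclusion and strong solutions to variational inequalities. COLT 2020.
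\bibitem{ELR20} T.~Eden, R.~Levi and D.~Ron. Testing bounded arboricity. \emph{ACM Trans.\ Algorithms} 16, 2020.
\bibitem{Fri08} J.~Friedman. A proof of Alon's second eigenvalue conjecture and related problems. \emph{Mem.\ Amer.\ Math.\ Soc.} 195, 2008.
\bibitem{GR02} O.~Goldreich and D.~Ron. Property testing in bounded degree graphs. \emph{Algorithmica} 32, 2002.
\bibitem{ITY} H.~Ito, S.~Tanigawa and Y.~Yoshida. Constant-time algorithms for sparsity matroids. arXiv:1103.2581, 2011.
\bibitem{KT11} N.~Katoh and S.~Tanigawa. A proof of the molecular conjecture. \emph{Discrete Comput.\ Geom.} 45, 2011.
\bibitem{Lam70} G.~Laman. On graphs and rigidity of plane skeletal structures. \emph{J.\ Engrg.\ Math.} 4, 1970.
\bibitem{LS08} A.~Lee and I.~Streinu. Pebble game algorithms and sparse graphs. \emph{Discrete Math.} 308, 2008.
\bibitem{LRS13} Y.~T.~Lee, S.~Rao and N.~Srivastava. A new approach to computing maximum flows using electrical flows. STOC 2013.
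\bibitem{Lie21} F.~Lieder. On the convergence rate of the Halpern-iteration. \emph{Optim.\ Lett.} 15, 2021.
\bibitem{Mad13} A.~Madry. Navigating central path with electrical flows: from flows to matchings, and back. FOCS 2013.
\bibitem{Mos61} J.~Moser. On Harnack's theorem for elliptic differential equations. \emph{Comm.\ Pure Appl.\ Math.} 14, 1961.
\bibitem{TY15} S.~Tanigawa and Y.~Yoshida. Testing the supermodular-cut condition. \emph{Algorithmica} 71, 2015.
\bibitem{YYI09} Y.~Yoshida, M.~Yamamoto and H.~Ito. An improved constant-time approximation algorithm for maximum matchings. STOC 2009.
\bibitem{ZYS22} G.~Zhang, Y.~Yuan and D.~Sun. An efficient HPR algorithm for the Wasserstein barycenter problem with $O(\mathrm{Dim}(P)/\varepsilon)$ computational complexity. arXiv:2211.14881, 2022.
\end{thebibliography}

\appendix

\section{Polynomial Testers for $d\le2k$}\label{sec:easy}
\begin{proposition}
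If $G$ has maximum degree at most $2k$ and $0<\delta\le1/2$, then $\rho(G)$ can be estimated within $\delta kn$, with probability at least $2/3$, using $(k/\delta)^{O(\ell+1)}$ queries.
\end{proposition}
\begin{proof}
Let $t=\lceil12/\delta\rceil$. Order the edges, and delete each edge that is last in a circuit with at most $t$ vertices. The greedy base survives, and every other surviving edge lies in a block with more than $t$ vertices. A block $X$ spans at most $k|X|$ edges, so at most $\ell$ of them are outside the base. The number of surviving edges therefore exceeds $\rho(G)$ by at most $3\ell n/t\le\delta kn/2$.

A circuit $C$ is connected and has $k|V(C)|-\ell+1$ edges, so fewer than $2\ell$ edges leave $V(C)$. If $|V(C)|\le t$, a graph search from any of its vertices finds $V(C)$, provided that it ignores a suitable set of fewer than $2\ell$ among the first $2kt$ list entries it reads. Trying all such sets decides whether a given edge survives with $(kt)^{O(\ell+1)}$ queries. Sampling $O(1/\delta^2)$ vertices then estimates the number of surviving edges within $\delta kn/2$.
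\end{proof}

Together with Lemma~\ref{lem:distance}, this gives a tester with $\poly(1/\epsilon)$ queries for fixed $k$, $\ell$ and $d\le2k$.
\end{document}
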